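\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\newcommand\eps{\varepsilon}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Peeling potatoes near-optimally in deterministic linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a simple polygon with $n$ vertices, we look for a convex polygon of largest area inside it. We show that a $(1-\eps)$-approximation can be computed deterministically in $O(n/\eps^4)$ time. This removes the randomization and all logarithmic factors from the algorithm of Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr, and the dependence on $n$ is optimal. For polygons with $h$ holes and fixed $\eps$ we obtain deterministic time $O(n\log n+h^2\log^{O(1)}n)$.

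The linear bound has two main ingredients. One is a linear-time algorithm for the convex bodies that cross a given segment. The other reduces the general problem to instances of this kind and instances of small area, whose total size is linear.
\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $n$ vertices. The \DEF{potato peeling problem} of Goodman~\cite{Goodman} asks for a convex subset of $P$ whose area is
\[
  A^*(P) ~:=~ \max\{\area(K)\mid K\subseteq P,~K\text{ convex}\}.
\]
Chang and Yap~\cite{CY} solved it exactly in $O(n^7)$ time, and Hall-Holt et al.~\cite{HKKMS} approximated $A^*(P)$ within a constant factor in $O(n\log n)$ time. The fastest published approximation scheme that we know of is due to Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr~\cite{CCKSV}. It takes
\[
  O\bigl(n(\log^2 n+\eps^{-3}\log n+\eps^{-4})\log(1/\delta)\bigr)
\]
time and finds a $(1-\eps)$-approximation with probability $1-\delta$. They asked whether near-linear time is possible without randomization.

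We give a deterministic $(1-\eps)$-approximation algorithm that takes $O(n/\eps^4)$ time; see Theorem~\ref{thm:main}. For every choice of the parameters this is at most the previous bound. For fixed $\eps$ it is proportional to the time needed to read $P$.

\paragraph{Overview of the approach.}
As in~\cite{CCKSV}, we find $O(n)$ parallelograms of area $O(A^*(P))$, one of which contains an optimal body, and solve a discrete problem in each. To set up this problem we need to know what $P$ looks like inside the parallelogram. Ray shooting in $P$ would tell us, at the price of a factor $\log n$. We avoid this factor in three steps.
\begin{itemize}
\item If the optimum is confined to a region of small area, then few parallelograms matter, and the queries are paid for by the preprocessing.
\item If the optimum crosses a known segment, we must match its two halves. We represent the possible halves by points of a metric space. The order of the halves along the boundary of the polygon constrains their distances so strongly that all close pairs can be found in linear time.
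\item In general, we construct instances of these two kinds, of total size $O(n)$, such that one of them captures a near-optimal body.
\end{itemize}

\paragraph{Holes.}
Cabello et al.\ also asked for a subquadratic algorithm when the number $h$ of holes is unbounded. For fixed $\eps$, Theorem~\ref{thm:holes} gives time $O(n\log n+h^2\log^{O(1)}n)$. This is near-linear for $h=O(\sqrt n)$ and subquadratic for $h\le n^{1-\Omega(1)}$. We do not settle the case $h=\Theta(n)$.

\paragraph{Other related work.}
Balko et al.~\cite{BJVW} proved that two random points of a unit-area simple polygon see each other with probability $O(A^*(P))$. They decompose $P$ into weakly visible regions and extend an estimate from~\cite{CCKSV}. We use the same decomposition, and Lemma~\ref{le:sight} is a version of that estimate. Dumitrescu, Har-Peled and T\'oth~\cite{DHT} approximate the largest empty convex body amid $n$ points in a square in $O(n^2/\eps^6)$ time, by guessing an enclosing rectangle and laying a grid on it. Lemma~\ref{le:grid} combines such a grid with a deterministic version of the two samples used in~\cite{CCKSV}. Our matching procedure adapts the fair-split trees and the pair decomposition of Callahan and Kosaraju~\cite{CK}. Digital and weighted variants of potato peeling are studied in~\cite{CFG,FMY}.

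\paragraph{Roadmap.}
Sections~\ref{sec:convex} and~\ref{sec:visibility} collect tools on convexity and on weak visibility. Section~\ref{sec:crossing} treats bodies that cross a segment. The algorithm is described and analyzed in Section~\ref{sec:algorithm}, and holes are considered in Section~\ref{sec:holes}.

\paragraph{Assumptions.}
We use a real RAM with arithmetic operations and comparisons; real numbers are never rounded. We may assume that $1/\eps$ is a sufficiently large power of $4$, and it suffices to achieve relative error $O(\eps)$.

For a simple polygon $Q$ with $m$ vertices, the following can be computed deterministically in $O(m)$ time: a triangulation or trapezoidal decomposition~\cite{Chazelle}, the region weakly visible from a segment~\cite{GHLST}, and a structure that decides in $O(\log m)$ time whether a segment lies in $Q$~\cite{HS}. A parallelogram lies in $Q$ exactly when its sides do. Since $f\ln m\le f\ln f+m$,
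\begin{equation}\label{eq:queries}
 \text{$f$ parallelograms can be tested for containment in $Q$ in $O(m+f\log f)$ time.}
\end{equation}

\section{About convex bodies}\label{sec:convex}

For a parallelogram $\Gamma$, let $t\Gamma$ be its copy scaled by $t$ about its center.

\begin{lemma}\label{le:strip}
Let $K$ be a convex body of height $\ell$, and let $g(y)$ be the length of its horizontal section at height $y$.
\begin{itemize}
\item[(a)] The function $g$ is concave on its support, and $\area(K)/\ell\le\max g\le 2\area(K)/\ell$. Hence a horizontal strip of height $t$ contains at most a fraction $2t/\ell$ of the area of $K$.
\item[(b)] If a parallelogram $\Gamma$ contains a fraction $\gamma$ of the area of $K$, then $K\subseteq(1+4/\gamma)\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
A longest section, together with a highest and a lowest point of $K$, spans area at least $\frac12\ell\max g$. The rest of (a) is immediate. For (b), apply (a) to the two strips whose intersection is $\Gamma$.
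\end{proof}

The next lemma solves the problem inside one parallelogram.

\begin{lemma}\label{le:grid}
Fix a constant $\gamma>0$. Let $\Gamma$ be a parallelogram divided into $k\times k$ equal tiles, where $k=1/\eps$, and let some tiles be marked. In $O(1/\eps^4)$ time we can find a convex polygon in the union $M$ of the marked tiles with the following property. Its area is at least $\area(K)-O(\eps)\area(\Gamma)$ for every convex $K\subseteq\Gamma$ such that $\area(K)\ge\gamma\area(\Gamma)$ and all tiles contained in $K$ are marked.
\end{lemma}
\begin{proof}
We may take $\Gamma=[0,k]^2$. Let $R$ consist of the $O(k^{3/2})$ integer points of $\Gamma$ that have a coordinate divisible by $\sqrt k$. Let $S$ be the van der Corput set $\{(i,\bar\imath)\mid 0\le i<k\}$, where $\bar\imath$ is obtained by reversing the $\log_2k$ bits of $i$. The set $S$ meets every dyadic box of area $k$, and therefore every axis-parallel rectangle of area $16k$ in $\Gamma$.

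For each of the $O(k^3)$ segments spanned by $R\cup S$ we compute the unmarked area below it. This takes $O(k)$ time per segment, using prefix sums along the columns. The unmarked area in a triangle is a signed sum of three such values, so we can test in constant time whether a triangle lies in $M$. For each $s\in S$ we then find a largest convex polygon in $M$ with highest vertex $s$ and all other vertices in $R$. The dynamic program of~\cite{islands}, in the form given in~\cite[Section~2.3]{CCKSV}, does this in $O(|R|^2)$ time; an edge $pq$ is allowed when the triangle $spq$ lies in $M$. The total time is $O(k^4)$.

Now consider $K$. Removing from a convex subset of $\Gamma$ all points within distance $O(1)$ of its boundary costs area $O(k)$, because its perimeter is at most $4k$. So we may assume that $K\subseteq M$. For the same reason $K$ contains a disk of radius $\Omega(k)$.

Cut a cap of area $Lk$ off the top of $K$ by a horizontal line, where $L$ is a constant, and let $t$ be the height of the cap. The cap contains a horizontal segment of length $Lk/t$. It also contains a vertical segment of length $\Omega(t)$, obtained by scaling the disk by $t/k$ towards a highest point of $K$. The midpoints between these two segments form an axis-parallel rectangle of area $\Omega(Lk)$. For large $L$ the cap thus contains a point $s\in S$. Let $K'$ be the part of $K$ that is not above $s$, and let $K''$ consist of the points of $K'$ at distance at least $1$ from its boundary.

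The horizontal and vertical lines at multiples of $\sqrt k$ meet the boundary of $K''$ in points of $\conv(R\cap K')$. These points cut the boundary into arcs of length $O(\sqrt k)$. If such an arc turns by an angle $\theta$, the area between the arc and its chord is $O(\theta k)$. The angles sum to at most $2\pi$. Hence $\conv(\{s\}\cup(R\cap K'))$ has area at least $\area(K)-O(k)$, and it is among the polygons considered.
\end{proof}

\section{Weak visibility}\label{sec:visibility}

In this section we approximate $A^*(P)$ within a constant factor and find the parallelograms to which Lemma~\ref{le:grid} will be applied.

\subsection{Sight segments}

Let $s$ be a segment in a simple polygon $Q$. We place it on the $x$-axis by an area-preserving affine map. A \DEF{sight segment} is a segment in $Q$ that starts on $s$ and goes upwards. We write it as $x=\lambda(y)=a+by$. The \DEF{sight region} $W$ with \DEF{base} $s$ is the closure of the interior of the union of all sight segments. If $s$ touches the boundary of $Q$, then $W$ may consist of several polygons standing side by side.

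\begin{lemma}\label{le:sight}
Suppose that two sight segments $\lambda,\mu$ reach height $y$ and are joined there by a horizontal segment in $Q$. Then the region between them up to height $y$ is swept by sight segments, and $|\lambda(t)-\mu(t)|\le 4A^*(Q)/y$ for all $t\in[0,y]$.
\end{lemma}
\begin{proof}
The boundary of the region lies in $Q$, and $Q$ has no holes. So the region lies in $Q$, and it is swept by the convex combinations of $\lambda$ and $\mu$. Let $d$ be the larger of $|\lambda(0)-\mu(0)|$ and $|\lambda(y)-\mu(y)|$. The region is a trapezoid or a pair of similar triangles. In both cases it contains a triangle with base $d$ and height $y/2$.
\end{proof}

A \DEF{chord} of $W$ is the closure of a maximal horizontal segment in the interior of $W$. We denote the height of a chord $c$ by $y(c)$. By Lemma~\ref{le:sight}, the sight segments through $c$ pass through a single chord at each lower height. We call these chords the \DEF{ancestors} of $c$. Thus the chords form a forest that grows upwards from the base, and any two incomparable chords are ordered from left to right.

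Near an interior point of $W$ the sight segments have bounded coefficient $b$. It follows that a path descending in $W$ from $c$ follows the ancestors of $c$. In particular, the horizontal sections of a convex subset of $W$ lie along one path of the forest.

\subsection{The window partition}

Cut $Q$ along a diagonal $s_0$. On each side, the sight region of $s_0$ is a \DEF{cell}. A cell $W$ is separated from the parts of $Q$ beyond it by segments with both endpoints on the boundary of $Q$, its \DEF{windows}. The sight region of a window $w$, on the side away from $W$, is a cell $W_w$, which we call a \DEF{child} of $W$. Continuing in this way gives the window partition of Suri~\cite{Suri}. It has linear size and can be computed in linear time. We let $W^+$ be the union of $W$ and its children. Heights in a cell always refer to its own base.

We say that a convex body \DEF{crosses} a segment if its interior meets the segment.

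\begin{lemma}\label{le:window}
Let $K\subseteq Q$ be a convex body. If $K$ does not cross $s_0$, then there is a cell $W$ such that $K\subseteq W^+$, the set $K\cap W$ is a convex body, and $K$ does not cross the base of $W$. In any case, some cell contains a convex part of $K$ of area at least $\area(K)/9$.
\end{lemma}
\begin{proof}
If $K$ crosses $s_0$, it lies in the two cells with base $s_0$. Otherwise let $W$ be the cell closest to $s_0$ that meets the interior of $K$. Each window $w$ of $W$ crossed by $K$ cuts off a cap of $K$. The cap sees $w$, so it lies in $W_w$. This proves the first claim.

Put the origin at the centroid of $K$. If $\frac12K\subseteq W$ we are done. Otherwise some cap contains a point $p\in\frac12K$. The body $p+\frac12K\subseteq K$ has centroid $p$. A halfplane containing the centroid of a planar convex body contains at least $4/9$ of its area, so the cap has area at least $\area(K)/9$.
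\end{proof}

Let $A$ be the supremum of $|c|\cdot y(c)$ over all chords $c$ of all cells of $P$. On each trapezoid of the horizontal decomposition of a cell this is a quadratic function of the height, so $A$ can be computed in $O(n)$ time. Lemma~\ref{le:sight} gives $A\le4A^*(P)$. The area of a convex body is at most its height times its middle section, so a convex body in a cell has area at most $2A$. By Lemma~\ref{le:window}, $A^*(P)\le18A$. After scaling one coordinate we therefore assume from now on that
\[
   1/72~\le~A^*(P)~\le~1 .
\]
All polygons considered below lie in $P$, so their convex subsets have area at most $1$. By Lemma~\ref{le:sight}, a chord at height $y$ has length at most $4/y$, and any two sight segments through it satisfy
\begin{equation}\label{eq:coeff}
   |a-a'|\le 4/y \quad\text{and}\quad |b-b'|\le 8/y^2 .
\end{equation}
We put $\beta:=10^{-4}$ and $\rho:=\eps^{-3}$, and we call a convex body \DEF{large} if its area is at least $\beta$.

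\subsection{Blocks, zones and frames}

Let $W$ be a sight region with $m$ vertices, decomposed into trapezoids by horizontal cuts. We \DEF{select} chords with \DEF{ratio} $\kappa\in\{2,\rho\}$, starting at the base. Suppose we have arrived at a chord in a trapezoid whose top has height $y^+$. (On the border between trapezoids we take the upper one.) If the chord is lower than $y^+/\rho^2$, we slide it up to this height; the chords passed over are \DEF{skipped}. We select the resulting chord $c$ and continue with each of its descendants at height $\kappa y(c)$.

The \DEF{block} $B(c)$ is the union of $c$ and its descendants up to height $\kappa y(c)$. The \DEF{zone} $Z(c)$ is defined in the same way, up to height $\rho^2y(c)$. The blocks have disjoint interiors and cover all chords that are not skipped. We fix a sight segment $\lambda_c(y)=a_c+b_cy$ through each selected chord, for example one that leads to a vertex of $W$ above $c$, and define
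\[
  \Gamma(c,t):=\{(x,y)\mid |y|\le t\,y(c),~|x-\lambda_c(y)|\le 8t/y(c)\}.
\]
This parallelogram has area $32t^2$.

\begin{lemma}\label{le:zones}
\begin{itemize}
\item[(a)] Each trapezoid meets $O(\log_\kappa\rho)$ zones. All zones can be built in $O(m\log_\kappa\rho)$ time.
\item[(b)] The descendants of a selected chord $c$ up to height $t\,y(c)$ lie in $\Gamma(c,t)$.
\item[(c)] Let $C\subseteq W$ be a convex body whose lowest point has height $t>0$ and whose highest point has height at most $\rho t$. If the chord at the bottom of $C$ lies in $B(c)$, then $C\subseteq Z(c)$. If this chord is skipped, then $C$ lies in one trapezoid and $\area(C)\le2/\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Along a path of the forest, the heights of the selected chords grow by a factor of at least $\kappa$. If $Z(c)$ meets a trapezoid, then either $c$ lies in it, within a factor $\rho^2$ of its top, or $c$ is an ancestor within a factor $\rho^2$ of its bottom. This gives (a).

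Every point of a descendant of $c$ lies on a sight segment through $c$. This segment is within $4/y(c)$ of $\lambda_c$ at heights $0$ and $y(c)$, which gives (b).

In the first case of (c) we have $\rho^2y(c)\ge\rho t$. In the second case the trapezoid extends from height $t$ to height $\rho^2t$. By Lemma~\ref{le:strip}(a) its sections have length at most $2/((\rho^2-1)t)$, while $C$ has height at most $(\rho-1)t$.
\end{proof}

Take $\kappa=2$ and $\beta_0:=\beta/500$. A selected chord $c$ is an \DEF{anchor} if $\area(B(c))\ge\beta_0$. Its \DEF{frame} is $F(c):=\Gamma(c,2+8/\beta_0)$, a parallelogram of constant area. A polygon with $m$ vertices has area at most $m$, so it has $O(m)$ anchors.

\begin{lemma}\label{le:frames}
Let $K\subseteq P$ be convex, and let $C\subseteq K\cap W$ be a convex body of area at least $\beta/9$ whose highest point has height $y_1$. Then there is an anchor $c$ such that $B(c)$ meets the interior of $C$, $\beta y_1/200\le y(c)\le y_1$, and $K\subseteq F(c)$.
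\end{lemma}
\begin{proof}
Remove the part of $C$ below height $\beta y_1/100$. If this part is not empty, then $C$ has height at least $y_1/2$, so we lose area at most $\beta/25$. If the rest meets skipped chords, remove everything above the lowest one. By Lemma~\ref{le:zones}(c) we lose at most $2/\rho$.

What is left has area at least $\beta/20$. It is covered by blocks along one path, whose chords have heights between $\beta y_1/200$ and $y_1$. There are at most $22$ of them, so one block $B(c)\subseteq\Gamma(c,2)$ contains area at least $\beta_0$ of $C$. Now apply Lemma~\ref{le:strip}(b).
\end{proof}

By Lemmas~\ref{le:window} and~\ref{le:frames}, every large convex body in a simple polygon $Q\subseteq P$ lies in one of the linearly many frames of the cells of $Q$.

Our algorithm will create two kinds of tasks for simple polygons $Q\subseteq P$. A \DEF{boxed task} $(Q,\Gamma)$, where $\Gamma$ is a parallelogram of area $\eps^{-O(1)}$, \DEF{covers} the large convex bodies in $Q\cap\Gamma$. A \DEF{crossing task} $(Q,\sigma)$, where $\sigma\subseteq Q$ is a segment, covers the large convex bodies in $Q$ that cross $\sigma$. The \DEF{size} of a task is the number of vertices of $Q$. To \DEF{solve} it means to find a convex polygon in $Q$ whose area is at least $\area(K)-O(\eps)$ for every covered body $K$.

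\begin{lemma}\label{le:boxed}
A boxed task of size $m$ can be solved in $O(m/\eps^4)$ time.
\end{lemma}
\begin{proof}
If a frame of $Q$ contains a covered body, then $\Gamma$ contains a constant fraction of the frame. By Lemma~\ref{le:strip}(b) the frame lies in $L\Gamma$ for a constant $L$. We keep only the frames inside $L\Gamma$. Their number is $O(m)$. It is also $\eps^{-O(1)}$, because they contain disjoint blocks of area at least $\beta_0$. We mark the tiles of these frames that lie in $Q$, which by~\eqref{eq:queries} takes $O(m\eps^{-2}\log(1/\eps))$ time. Then we apply Lemma~\ref{le:grid} to each frame.
\end{proof}

\section{Convex bodies crossing a segment}\label{sec:crossing}

Let $(Q,\sigma)$ be a crossing task of size $m$. We extend $\sigma$ to a maximal segment in $Q$ and place it on the $x$-axis. It has an upper and a lower sight region; in the lower one, height means distance from the axis. In both regions we select chords with ratio $2$. There are $O(m\log(1/\eps))$ of them.

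\subsection{Matching the two sides}

Given $\alpha\in(0,1)$, call a selected chord \DEF{heavy} if its block has area at least $\alpha$. The \DEF{radius} of $c$ is $r_c:=1/y(c)$. For distinct selected chords, on the same side or not, define
\[
   d(c,c'):=\max\bigl\{|a_c-a_{c'}|,~|b_c-b_{c'}|^{1/2},~r_c,~r_{c'}\bigr\},
\]
and put $d(c,c):=0$. This is a metric. The algorithm works with its square and needs no roots. Two heavy chords on opposite sides are \DEF{partners} if $d(c,c')\le12\min\{r_c,r_{c'}\}$. By~\eqref{eq:coeff}, a chord $c$ is within distance $4r_c$ of its descendants.

\begin{lemma}\label{le:metric}
Let $R>0$.
\begin{itemize}
\item[(a)] Only $O(1/\alpha)$ heavy chords of radius $\Omega(R)$ are within distance $O(R)$ of a given chord. In particular, each chord has $O(1/\alpha)$ partners.
\item[(b)] Let $c_1,c_2,c_3$ be pairwise incomparable selected chords on one side, in this order from left to right. If $d(c_1,c_3)\le R$, then $d(c_1,c_2)\le30\max\{R,r_{c_2}\}$.
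\item[(c)] For fixed $c_1,c_3$ as in (b), only $O(1/\alpha)$ such chords $c_2$ are heavy and have $r_{c_2}\ge R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{le:zones}(b), the blocks in question have height $O(1/R)$ and horizontal distance $O(R)$ from one line. So they lie in a region of area $O(1)$.

(b) Write $\lambda_i$ for $\lambda_{c_i}$ and put $y_0:=1/\max\{R,r_{c_2}\}$. All three chords have height at least $y_0$. Consider the heights $y_0$ and $y_0/2$. There we have $|\lambda_1-\lambda_3|\le R+R^2y_0\le2/y_0$, and chords have length at most $8/y_0$. The ancestor of $c_2$ lies between the ancestors of $c_1$ and $c_3$ or equals one of them. Hence $|\lambda_1-\lambda_2|\le10/y_0$ at both heights. It follows that $|a_{c_1}-a_{c_2}|\le30/y_0$ and $|b_{c_1}-b_{c_2}|\le40/y_0^2$.

(c) The chords with $R\le r_{c_2}\le2R$ are counted by (b) and (a). If $r_{c_2}>2R$, then $B(c_2)$ lies below height $1/R$ and between $\lambda_1$ and $\lambda_3$. This region has area at most $2$.
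\end{proof}

\begin{lemma}\label{le:matching}
If there are $N$ heavy chords, given with their ordered forests, then all pairs of partners can be found in $O(N/\alpha)$ time.
\end{lemma}
\begin{proof}
On each side we build a binary tree whose leaves are the heavy chords, and then we traverse the two trees together. We identify a node with its set of leaves. To avoid confusion, the words ancestor and descendant refer only to chords.

\smallskip\noindent\emph{A tree on the tips.}
A \DEF{tip} is a heavy chord without heavy proper descendants. Let $p_1,p_2,\dots$ be the tips of one side from left to right. For an index interval $[i,j]$ with $i<j$, let $D$ be the maximum of $d(p_i,p_j)$ and the radii of $p_i,\dots,p_j$. We get $D$ in constant time from a range-maximum structure built in linear time~\cite{BF}. By Lemma~\ref{le:metric}(b), the interval has diameter at most $60D$.

We split it into $[i,l]$ and $[l+1,j]$ so that both \DEF{extended intervals} $[i,l+1]$ and $[l,j]$ have diameter at least $D/2$. If $D$ is the radius of a tip in the interval, we split next to that tip. Otherwise we take any $l$ with
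\[
   d(p_i,p_l)<D/2\le d(p_i,p_{l+1}).
\]
Testing the middle index identifies a half that contains such an $l$. A doubling search from the outer end of that half, followed by bisection, finds one in $O(1+\log\min\{l-i+1,j-l\})$ time; no monotonicity is needed for this. With this cost per split, the whole recursion takes linear time. The \DEF{size} $\Delta(v)$ of a node $v$ is its diameter, which we compute bottom-up from the ranges of $a_c$, $b_c$ and $r_c$.

We claim the following packing bound.
\begin{quote}
$(*)$ Consider disjoint nodes whose parents have size at least $R$. If each of them contains a tip within distance $O(R)$ of a given chord, then there are $O(1/\alpha)$ of them.
\end{quote}
Choose such a tip in each node and put $R':=10^{-4}R$. By Lemma~\ref{le:metric}(a), only $O(1/\alpha)$ chosen tips have radius more than $R'$. The others fall into $O(1)$ groups of diameter at most $R'$. Fix a group. For all its nodes except the first and the last, the extended interval lies in the range from the first to the last chosen tip. Its diameter is at least $R/120>60R'$, so by Lemma~\ref{le:metric}(b) it contains a tip of radius more than $R'$. There are $O(1/\alpha)$ such tips by Lemma~\ref{le:metric}(c), and each lies in at most three of the extended intervals. This proves $(*)$.

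\smallskip\noindent\emph{Inserting the other heavy chords.}
We insert descendants before ancestors. To insert $c$, let $c^-$ be its heavy proper descendant of largest radius. Start at the leaf $c^-$ and climb as long as there is a parent of size less than $r_c$. Above the node $v$ so reached, put a new node with children $v$ and $c$, and define its size to be $r_c$. Leaves have size $0$.

Sizes never decrease towards the root. In an inner node $u$, the tips form an interval of diameter at most $\Delta(u)$. Every chord in $u$ has radius at most $\Delta(u)$ and is a tip of $u$ or an ancestor of one. Hence $u$ has diameter at most $9\Delta(u)$.

If $c$ climbs to an inner node $u$, then $r_{c^-}\le\Delta(u)<r_c$. By the choice of $c^-$, the chords that climb to $u$ are pairwise incomparable. Each is an ancestor of a tip of $u$, so all but two lie strictly between the first and the last tip of $u$. By Lemma~\ref{le:metric}(c) there are $O(1/\alpha)$ of them. Thus all insertions take $O(N/\alpha)$ time.

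\smallskip\noindent\emph{The traversal.}
Fix a representative chord in each node. We process pairs $(u,v)$ of nodes from opposite sides, beginning with the two roots. If both are leaves, we test whether they are partners. Otherwise suppose that $R:=\Delta(u)\ge\Delta(v)$. If the representatives are more than $30R$ apart, we stop. If not, we \emph{split} $u$, that is, we pair each of its children with $v$. No partners are missed: partners $c\in u$ and $c'\in v$ have distance at most $12r_c\le12R$, which puts the representatives within $9R+12R+9R$.

It remains to count the pairs $(u,v)$ at which a fixed node $u$ is split. These nodes $v$ are disjoint, and they lie within distance $O(R)$ of $u$. Unless $v$ is the root, its parent was split while paired with a node containing $u$, and so has size at least $R$. If $v$ is an inserted leaf, this size is its radius, and Lemma~\ref{le:metric}(a) applies. Otherwise the tips of $v$ form a node of the tree on the tips, which is the root of that tree or has a parent of size at least $R$ in it, and $(*)$ applies. So $u$ is split $O(1/\alpha)$ times.
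\end{proof}

\subsection{Solving a crossing task}

The part of $Q$ between a chord and the axis can have many vertices, and it can be shared by many chords. We replace it by a small inner approximation.

\begin{lemma}\label{le:hourglass}
In $O(m\eps^{-2}\log(1/\eps))$ time we can compute, for every selected chord $c$, a set of $O(\eps^{-2})$ sight segments through $c$ with the following property. Let $U(c)$ be the region between their left and right envelopes, from the axis to $c$. Then $U(c)\subseteq Q$, and up to height $y(c)$ every sight segment through $c$ stays within horizontal distance $16\eps^2/y(c)$ of $U(c)$.
\end{lemma}
\begin{proof}
Subdivide the boundary edges at the endpoints of the selected chords. For an edge $e$, let $H_e$ be the closure of the set of pairs $(a,b)$ whose maximal sight segment ends on $e$. The sets $H_e$ are convex polygons of linear total size~\cite{CG}, and they can be computed in linear time~\cite{GHLST}.

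We describe the right envelope; the left one is symmetric. Process descendants before ancestors. The candidates for $c$ are the segments stored for the next selected chords above $c$, and the vertices of $H_e$ for the edges $e$ between $c$ and these chords. For each height $j\eps^2y(c)$, where $0\le j\le\eps^{-2}$, we store a candidate that is rightmost at this height. The stored segments come in the order in which they appear on their envelope. Hence each vertex of an $H_e$ and each stored list is processed in $O(\eps^{-2})$ time.

A maximal sight segment through $c$ either meets one of the next selected chords, whose heights are at least $2y(c)$, or is a convex combination of candidates. By induction it is at most $8\eps^2/y(c)$ to the right of the envelope of the candidates. By~\eqref{eq:coeff}, keeping only the stored candidates moves the envelope by at most $\eps^2y(c)\cdot8/y(c)^2$. The inclusion $U(c)\subseteq Q$ follows from Lemma~\ref{le:sight}.
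\end{proof}

\begin{lemma}\label{le:crossing}
A crossing task of size $m$ can be solved in $O(m/\eps^4)$ time.
\end{lemma}
\begin{proof}
Let $\alpha$ be a sufficiently small constant multiple of $\eps^{3/2}$, and compute all partners. For each selected chord put $Q(c):=U(c)\cup Z(c)$. This polygon has no holes. For each anchor $c_0$, on either side, find the selected chord $c$ whose block contains the ancestor of $c_0$ at height $\eps y(c_0)$; ignore $c_0$ if there is none. Mark each tile of $F(c_0)$ that lies in $Q(c)$ or in $Q(c')$ for a partner $c'$ of $c$. Apply Lemma~\ref{le:grid}, and return the best polygon over all anchors.

The polygons $Q(c)$ have total size $O(m\eps^{-2}\log(1/\eps))$. Each of the $O(m)$ anchors causes $O(\eps^{-2}/\alpha)=O(\eps^{-7/2})$ containment tests. A zone has area $\eps^{-O(1)}$ and thus contains the blocks of only $\eps^{-O(1)}$ anchors. So each polygon $Q(c)$ receives $\eps^{-O(1)}$ tests. By~\eqref{eq:queries}, all tests take $O(m\eps^{-7/2}\log(1/\eps))$ time. The $O(m)$ applications of Lemma~\ref{le:grid} dominate the running time.

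Let $K$ be a covered body of height $\ell$, with at least half of its area above the axis, say. Its upper part lies in the upper sight region and has height at least $\ell/4$. Lemma~\ref{le:frames} gives an anchor $c_0$ with $K\subseteq F(c_0)$ and $\Omega(\ell)\le y(c_0)\le\ell$. Put $t:=\eps y(c_0)$ and note that $\ell\le\rho t$. A horizontal strip of height $t$ contains area at most $2\eps$ of $K$. By Lemma~\ref{le:zones}(c), the chord $c$ for $c_0$ exists, and $Z(c)$ contains the part of $K$ above $c$. If the lower part of $K$ has area at most $8\eps$, we are done by Lemma~\ref{le:grid}.

Otherwise the same argument gives a selected chord $c'$ on the lower side such that $Z(c')$ contains the part of $K$ beyond $c'$. Both $y(c)$ and $y(c')$ lie in $[t/2,t]$. The segment from a lowest to a highest point of $K$ meets both chords, so~\eqref{eq:coeff} gives $d(c,c')\le12\min\{r_c,r_{c'}\}$.

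We show that both chords are heavy. Let $g$ be the section function of $K$, and let $\ell'$ be the smaller of the heights of its two parts. By Lemma~\ref{le:strip}(a), $\ell'\ge4\eps\ell\ge4t$. Concavity gives $g\le2g(0)$ on $[-\ell',\ell']$, and therefore $\ell'g(0)\ge4\eps$. It also gives $g(0)\ge(\ell'/\ell)\max g\ge\beta\ell'/\ell^2$. Together these yield $g(0)^2\ge4\beta\eps/\ell^2$. Since $g\ge g(0)/2$ on $[-2t,2t]$, each of the two blocks has area at least $tg(0)/4=\Omega(\eps^{3/2})$. Thus $c$ and $c'$ are partners.

Finally, use coordinates in which $F(c_0)$ is a unit square and the axis stays horizontal. In these coordinates both $t$ and the error in Lemma~\ref{le:hourglass}, for $c$ and for $c'$, are at most $\eps$. Let $K'$ be the set of points $p$ with $p+[-\eps,\eps]^2\subseteq K$. It is convex and has area $\area(K)-O(\eps)$. If $p\in K'$ lies between the axis and $c$, then both vertical sides of its square contain sight segments through $c$. Hence $U(c)$ has points weakly to the left and weakly to the right of $p$ at the height of $p$, and so $p\in U(c)$. The same holds on the lower side. Since the axis is a grid line, every tile in $K'$ lies in $Q(c)$ or in $Q(c')$. Lemma~\ref{le:grid} applied to $K'$ finishes the proof.
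\end{proof}

\section{Algorithm}\label{sec:algorithm}

A convex body can be spread over several cells. We cannot create the crossing task $(W^+,w)$ for every window $w$ of a cell $W$, because the total size could be quadratic. Instead we use a few segments with large surroundings and many segments with small ones.

\subsection{Description}

We compute the window partition of $P$, normalize the area, and create the crossing task $(P,s_0)$. In each cell $W$ we select chords with ratio $\rho$.

Each window $w$ of $W$ extends to a segment $\bar w\subseteq W$ that starts on the base. This is a sight segment or, in degenerate cases, a part of the axis. If $w$ is not on the axis, its \DEF{home} is the lowest trapezoid of $W$ that has a side on $w$. The \DEF{completion} of a connected set of trapezoids is their union together with the children $W_w$ of all windows whose home is in the set. It is a polygon without holes. For a zone $Z=Z(c)$, let $Z^+$ be the completion of the trapezoids that meet the interior of $Z$, and put $\Gamma_Z:=\Gamma(c,\rho^2)\supseteq Z$. For each cell we create the following tasks.

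\paragraph{Boxes.} For each zone $Z$ we create the boxed task $(Z^+,\rho\Gamma_Z)$.

\paragraph{Windows.} We say that a window \DEF{flanks} a chord if it contains an endpoint of the chord and continues above it. For each window $w$ not on the axis, take the trapezoids with a side on $w$ and those of the zones $Z(c)$ such that $w$ flanks $c$. Let $T_w$ be their completion. We create the crossing task $(T_w,w)$.

\paragraph{Separators of a zone.} Consider a zone $Z$ and one of the two strips whose intersection is $\Gamma_Z$. Call the two halfplanes outside the strip \emph{west} and \emph{east}. A window $w$ with home in $Z^+$ is \emph{western} if some segment in $W_w$ leads from $w\cap Z$ to the west, and \emph{eastern} if one leads to the east. It may be both. We decide this by computing the region of $W_w$ that is weakly visible from $w\cap Z$. In the order along the boundary of $W$, starting at the base, take the first and last western windows and the first and last eastern windows. For each of them we create the crossing task $(Z^+,\bar w\cap Z)$. The two strips give at most eight tasks per zone.

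\paragraph{Separators at the base.} Let $o$ be the left endpoint of the base. The \DEF{prefix} of a window $w$ is the part of the boundary of $W^+$ that leads from $o$, away from the base, to the first endpoint of $w$. Let $Y_w$ be the largest height on the prefix, and let $X_w$ be the largest distance from $o$ of a point of the prefix on the axis. Let $w^*$ be the last window with $X_{w^*}Y_{w^*}\le8/\rho$. If it exists, we create the crossing task $(W^+,\bar w^*)$. We do the same from the right endpoint of the base.

\medskip
We solve all tasks. The output is the largest polygon among their solutions and the trapezoids of all cells.

\subsection{Analysis}

\begin{lemma}[Time bound]\label{le:time}
The algorithm takes $O(n/\eps^4)$ time.
\end{lemma}
\begin{proof}
A trapezoid lies along at most two windows and is the home of at most two. By Lemma~\ref{le:zones}(a) with $\kappa=\rho$, it meets $O(1)$ zones. A chord is flanked by at most two windows. So each trapezoid and each child is used in $O(1)$ tasks, where the constant does not depend on $\eps$. All values $X_w,Y_w$ of a cell are obtained in one walk around $W^+$. The tasks therefore have total size $O(n)$ and are built in $O(n)$ time. Now use Lemmas~\ref{le:boxed} and~\ref{le:crossing}.
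\end{proof}

For correctness we first consider the bodies that pass close to an end of the base.

\begin{lemma}\label{le:base}
Let $K$ and $W$ be as in Lemma~\ref{le:window}, and let $y_1$ be the largest height in $K\cap W$. Suppose that $K\cap W$ has a point of height less than $y_1/\rho$, and that $K$ has area at least $\eps$ on each side of the axis. Then $K$ crosses one of the two separators at the base.
\end{lemma}
\begin{proof}
Take a segment in the interior of $K$ from a point of $W$ of height less than $y_1/\rho$ to a point below the axis. It leaves $W$ at a point $p$ of some window $w$ and meets the axis at a point $q\in W_w$. Since $K$ does not cross the base, we may assume by symmetry that $q$ is to the left of $o$.

Let $z$ be a highest point of $K\cap W$ and let $\lambda$ be a sight segment to $z$. Both $\lambda$ and $zp$ descend from $z$ in $W$, so they meet the same chord at the height of $p$. At this height $p$ is also joined to $zq$ inside $K$. Thus the triangle bounded by $\lambda$, $zq$ and the horizontal line through $p$ has its boundary in $P$, and so it lies in $P$. Its height is at least $y_1/2$ and its base is at least $|qo|/2$. Hence $|qo|\le8/y_1$.

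Let $f$ be the endpoint of $\bar w$ on the base. The child $W_w$ lies to the left of $\bar w$, so the prefix of $w$ ends at the lower endpoint $v$ of $w$. The segment $fv$ cuts off the part $L$ of $W^+$ that is bounded by this prefix. Every point of a child sees its window. Therefore every point of $L$ on or above the axis can be reached from the left side of $fv$ by a path in $L$ that does not go below the axis. Such a path starts in the triangle $qpf$ and cannot cross $qp$ or $pf$. It follows that $Y_w\le y_1/\rho$ and $X_w\le|qo|$. (If $w$ lies on the axis, then simply $Y_w=0$.) Thus $X_wY_w\le8/\rho$, so $w^*$ exists and does not precede $w$.

Suppose that $K$ does not cross $\bar w^*$. Then $w$ precedes $w^*$, and $K$ lies in the region bounded by the prefix of $w^*$, by $\bar w^*$ and by the base. Let $g$ be the section function of $K$. We get $g(0)\le X_{w^*}$, and the upper part of $K$ gives $Y_{w^*}\max g\ge\eps$. By Lemma~\ref{le:strip}(a), each of the two parts of $K$ takes at least a fraction $\eps/2$ of its height. So $g(0)\ge(\eps/2)\max g$ by concavity. Hence $X_{w^*}Y_{w^*}\ge\eps^2/2>8/\rho$, a contradiction.
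\end{proof}

\begin{lemma}[Correctness]\label{le:correct}
Some convex body of area $A^*(P)-O(\eps)$ is covered by a task or lies in a trapezoid of a cell.
\end{lemma}
\begin{proof}
We start with an optimal body $K$ and cut off area $O(\eps)$ a bounded number of times. All the bodies obtained are large.

Note first that we are done if such a body lies in a single cell. Indeed, let $y_1$ be the height of its highest point, and cut off the part below $y_1/\rho$, which has area at most $4/\rho$. By Lemma~\ref{le:zones}(c) the rest lies in a zone, and a boxed task covers it.

If $K$ crosses $s_0$, it is covered. Otherwise take $W$ from Lemma~\ref{le:window}, and let $y_1$ be the largest height in $K\cap W$. Suppose that $K\cap W$ has a point of height less than $y_1/\rho$. If $K$ has area at least $\eps$ on both sides of the axis, Lemma~\ref{le:base} applies. If the part above the axis has area less than $\eps$, we keep the part below, which lies in a single child. In the remaining case we cut off everything below height $y_1/\rho$ and lose at most $\eps+4/\rho$.

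So we may assume that all heights in $K\cap W$ lie in $[y_1/\rho,y_1]$. By Lemma~\ref{le:zones}(c), $K\cap W$ lies in a zone $Z=Z(c)$ or in a trapezoid. In the second case let $c$ be the middle chord of the trapezoid; then every window crossed by $K$ flanks $c$. In the first case, follow a window crossed by $K$ downwards. It either reaches $c$, and then it flanks $c$, or ends earlier, and then its home is in $Z^+$.

\smallskip\noindent\emph{Case 1: $K$ crosses a window that flanks $c$.}
There are at most two such windows. Let $w$ be the one that reaches lowest. If there is another one, $w'$, then the ancestors of $c$ join $w$ to $w'$ down to the lower end of $w'$. So the home of $w'$ has a side on $w$. Hence $K\subseteq T_w$, and the task $(T_w,w)$ covers $K$.

\smallskip\noindent\emph{Case 2: $K$ crosses no such window.}
Then $K$ lies in the trapezoid, and we are done, or $K\subseteq Z^+$. If $K\subseteq\rho\Gamma_Z$, a boxed task covers it. Otherwise one of the two strips defining $\Gamma_Z$ contains area at most $4/(\rho-1)$ of $K$, by Lemma~\ref{le:strip}(a). The parts of $K$ to the west and to the east of this strip are convex and avoid $W$, so each of them lies in a single child. If one of them is empty, or both lie in the same child, then this child contains a convex part of $K$ that misses only $O(1/\rho)$ of the area, and we are done.

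Otherwise $K$ crosses a western window $w_1$ and a different eastern window $w_2$, as is seen by joining a point of $K\cap W$ to the two parts. Assume by symmetry that $w_1$ precedes $w_2$.

There cannot be both an eastern window before $w_1$ and a western window after $w_2$. For then four disjoint segments would lead from the boundary of $Z$ to the sides of the strip, alternately to the east and to the west. Joining the two western ends in the west and the two eastern ends in the east would give two disjoint curves outside the topological disk $Z$ with interleaved endpoints on its boundary. This is impossible.

Hence the first eastern or the last western window, call it $w$, equals $w_1$ or $w_2$ or lies between them. In the last case $\bar w$ separates $w_1$ from $w_2$ in $W$. In all cases the interior of $K$ meets $\bar w$ within $K\cap W\subseteq Z$. So the task $(Z^+,\bar w\cap Z)$ covers $K$.
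\end{proof}

\begin{theorem}\label{thm:main}
Given a simple polygon $P$ with $n$ vertices and $\eps\in(0,1)$, a convex polygon inside $P$ of area at least $(1-\eps)A^*(P)$ can be computed deterministically in $O(n/\eps^4)$ time.
\end{theorem}
\begin{proof}
The output is convex and lies in $P$. By Lemma~\ref{le:correct} its area is at least $A^*(P)-O(\eps)$, and $A^*(P)\ge1/72$. We scale $\eps$ by a constant and apply Lemma~\ref{le:time}.
\end{proof}

\section{Polygons with holes}\label{sec:holes}

We cut a polygon with $h$ holes into $O(h)$ simple pieces. An optimal body either has a constant fraction of its area in one piece, or its middle part is confined to a region whose area depends only on $h$.

\begin{lemma}\label{le:holes}
Let $P$ be a polygon with $n$ vertices and $h\ge1$ holes. In $O(n\log n+h^2\log^5n)$ time we can list $O(n+h^2\log^5n)$ parallelograms, one of which contains an optimal body and has area $O(A^*(P))$.
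\end{lemma}
\begin{proof}
After a shear, the vertices have distinct $x$-coordinates. The dual graph of the vertical decomposition then has maximum degree at most $4$ and $h$ independent cycles. Its $2$-core has $O(h)$ nodes of degree more than $2$. Cut all edges of the core at these nodes, or at an arbitrary node of the core if there are none, and one more edge on each remaining path of the core. We call the $O(h)$ corresponding vertical segments \DEF{doors}. They split $P$ into simple polygons with at most four doors each. As in Section~\ref{sec:visibility}, we scale so that the largest area of a convex subset of a piece lies in $[1/72,1]$.

Let $K$ be optimal, and let $\ell$ be the length of its $x$-range. The doors cut $K$ into $O(h)$ vertical slices, so $1/72\le A^*(P)=O(h)$. We list the $O(n)$ frames of all pieces, enlarged by a factor $81$. If some slice has area at least $A^*(P)/20$, then it is large, and by Lemma~\ref{le:strip}(b) one of these parallelograms contains $K$.

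Suppose that all slices are smaller. An end slice of width $\theta\ell$ contains a copy of $K$ scaled by $\theta$, so both end slices have width less than $\ell/4$. Every other slice joins two doors of one piece. For each pair of doors of a piece that see each other, at horizontal distance $g>0$, we find one segment between them. Around it we take the parallelogram with the same $x$-range and vertical half-width $6/g$. By Lemmas~\ref{le:sight} and~\ref{le:strip}(a), it contains every slice between these doors. These $O(h)$ parallelograms have area $12$ each, and their union $V$ covers $K$ over the middle half of its $x$-range. There, by concavity, the vertical sections of $K$ have length at least $1/(288\ell)$.

Let $\varphi(x)$ be the sum of the lengths of the vertical sections of the parallelograms at $x$, and put $\mu(I):=\int_I\varphi$. Divide their $x$-range into $2^L=O(h)$ intervals of equal measure $\mu$, at most $10^{-4}$ each, and build a complete binary tree on them. For each interval $I$ of the tree choose $x_I\in I$ minimizing $\varphi$. On the section of $V$ at $x_I$, place $\lceil10^4L\mu(I)\rceil$ points equally spaced with respect to length. This gives $O(hL^2)$ points in $O(h^2L)$ time.

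Let $J$ be the first or the last third of the middle half, so $|J|=\ell/6$. A leaf interval overlaps $J$ in length at most $288\cdot10^{-4}\ell<\ell/24$. The leaf intervals inside $J$ thus have total length at least $\ell/12$, and they merge into at most $2L$ intervals of the tree. One of these, $I$, has length at least $\ell/(24L)$, so $\varphi(x_I)\le24L\mu(I)/\ell$. The points at $x_I$ are then spaced less than $1/(288\ell)$ apart, and one of them lies in $K$.

Thus $K$ contains two of our points, $p$ and $q$, at horizontal distance $g\ge\ell/6$. If $A\ge A^*(P)$, then $K$ lies within horizontal distance $6g$ of $p$ and within vertical distance $2A/g$ of the line $pq$. This is a parallelogram of area $48A$; compare~\cite[Section~2.2]{CCKSV}. We list it for every pair of points and for each of the $O(L)$ powers of two that may serve as $A$.
\end{proof}

\begin{theorem}\label{thm:holes}
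Given a polygon $P$ with $n$ vertices and $h$ holes, and $\eps\in(0,1)$, a convex polygon inside $P$ of area at least $(1-\eps)A^*(P)$ can be computed deterministically in time
\[
  O\bigl((n+h^2\log^{O(1)}n)(\eps^{-2}\log n+\eps^{-4})\bigr).
\]
\end{theorem}
\begin{proof}
Choose a point inside each hole. A tile lies in $P$ exactly when its sides lie in $P$ and it contains none of these points. The first condition is tested by point location and ray shooting, which take $O(\log n)$ time after $O(n\log n+h^2\log^{O(1)}n)$ preprocessing~\cite{CW}. The second is tested by counting points in triangles, which takes $O(\log n)$ time after $O(h^2)$ preprocessing~\cite{GDN}. We mark the tiles in each parallelogram of Lemma~\ref{le:holes} and apply Lemma~\ref{le:grid}.
\end{proof}

\section{Conclusions}

For simple polygons and fixed $\eps$, approximate potato peeling takes $\Theta(n)$ time. Our constants are large, and we have not tried to reduce them. Three questions are left open here.
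\begin{itemize}
\item Is subquadratic time possible for polygons with $\Theta(n)$ holes?
\item How far can the exponent of $1/\eps$ be lowered while the time stays linear in $n$?
\item Can the convex body of maximum perimeter, also studied in~\cite{CCKSV}, be approximated in linear time?
\end{itemize}

\end{document}
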